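\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Cc}{C_{\rm c}^\infty(\RR)}

\begin{document}

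\title[Non-local ferromagnetism on the line]
{\textbf{Ferromagnetism and failure of the Lieb-Mattis ordering for one-dimensional non-local
Schr\"odinger operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Lieb and Mattis, non-relativistic electrons on the line have a ground state of
minimal total spin, whatever the spin-independent forces acting on them. We ask whether this remains
true when the kinetic energy is an unbounded Bernstein function of the Laplacian, and show that it
does only for multiples of the Laplacian. For every other such kinetic energy, including the
relativistic one at any finite speed of light, and for Coulomb-type repulsion of any strength, we
construct a smooth compactly supported external potential in which any given odd number $N\geq3$ of
electrons is fully polarized. For even $N\geq4$ the total spin is at least $N/2-1$. We also show
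that, for a suitable smooth repulsive pair potential, the lowest levels of the non-bosonic symmetry
classes can be arranged in any prescribed order. The proofs combine a ground state representation
with an analysis of the permutations that jumps can produce among classical minimizers.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Whether spin-independent forces can align the spins of a system of electrons is one of the oldest
questions of many-body quantum mechanics. Few answers are known that do not depend on a particular
model, and the best known of them is the exclusion of ferromagnetism in one dimension. This paper
determines whether that exclusion survives when the Laplacian is replaced by a non-local kinetic
energy.

Let $N$ electrons on the line be governed by $-\Delta+\mathcal V(x_1,\dots,x_N)$, with $\mathcal V$
real, bounded and symmetric in its arguments, and let $E(S)$ be the infimum of the spectrum among
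states of total spin $S$. Lieb and Mattis \cite{LM} proved that
\begin{equation}\label{LM}
E(S)\leq E(S+1)\quad\text{for all admissible } S<N/2,
\end{equation}
with strict inequality if the particles are enclosed in an interval. They also compared other
symmetry classes through their Young diagrams, and concluded that a one-dimensional ferromagnet
needs forces depending on spin or on velocity. A version at positive temperature is due to Aizenman
and Lieb \cite{AL}. Behind these results lies the fact that continuous paths on a line cannot change
their order without meeting.

On lattices several ways around \eqref{LM} are known. Thouless \cite{Th} observed that even
permutations of the particles favour parallel spins, while odd ones favour antiparallel spins. This
principle underlies the theorem of Nagaoka on the Hubbard model with infinite repulsion and a single
hole \cite{N,T89}. Ferromagnetism in chains with hopping beyond nearest neighbours was studied in
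\cite{MP,MH}, and established at finite repulsion by Tasaki \cite{T95}. Ring exchange in wires of
positive width is discussed in \cite{KMHM}. These works have at their disposal either adjustable
hopping amplitudes or an additional space dimension.

In the continuum there is a canonical non-local kinetic energy, the relativistic operator
$(-c^2\Delta+m^2c^4)^{1/2}-mc^2$; see \cite{CMS,LS}. Together with the fractional Laplacians it
belongs to the family $\Psi(-\Delta)$, where $\Psi$ is a Bernstein function \cite{HIL,SSV}. All these
operators generate Markov semigroups. Hence the consequences of positivity persist, and in
particular two electrons always have a singlet at the bottom of the spectrum. Less is known about
properties which are specific to the line. For a single particle, an oscillation estimate was proved
by Frank and Lenzmann \cite{FL}, whereas Andrews and Chen \cite{AC} found a potential whose second
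eigenfunction changes sign more than once. As far as we know, it has not been decided whether
\eqref{LM} holds for
\begin{equation}\label{Ham}
H_V=\sum_{a=1}^N\bigl(\Psi(-\partial_{x_a}^2)+V(x_a)\bigr)+\sum_{1\leq a<a'\leq N}W(x_a-x_{a'})
\end{equation}
with $N\geq3$, even in the relativistic case.

We show that it does not, and that the failure can be as large as possible. The main difficulty is
that we regard $\Psi$ and the repulsion $W$ as given, so that only the one-body potential $V$ can be
chosen. A particle may then jump over its neighbours, but all jump amplitudes have the same sign and
decrease with distance. Thus a jump over one particle, which is an odd permutation, is typically
easier than a jump over two.

Our method is to make the repulsion forbid the odd jumps. We place the electrons in $2N$ narrow
wells, where they are confined to the configurations of least classical energy. When $W$ is convex,
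the depths of the wells can be tuned so that these configurations form a prescribed chain. This
use of convexity is close to the theory of generalized Wigner lattices \cite{Hu} and of strictly
correlated electrons \cite{CDD}, and such chains occur in the circuit triangulation of the
hypersimplex \cite{LP}. The new point is a chain in which every possible jump passes an even number
of particles, while the jumps together generate the alternating group. The principle of Thouless
then applies.

The paper is organized in the following way. Section~\ref{S2} introduces the operators and
constructs a single well with a large spectral gap. In Section~\ref{S3} we reduce the ordering of
the levels of \eqref{Ham} to a problem on a finite graph (Proposition~\ref{reduction}).
Section~\ref{S4} contains the main result, Theorem~\ref{ferro}, which gives a fully polarized ground
state for odd $N\geq3$, and total spin at least $N/2-1$ for even $N\geq4$. It follows that \eqref{LM}
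characterizes the Laplacian (Corollary~\ref{char}). In Section~\ref{S5} we prove that, apart from the
bosonic level being the lowest, no inequality between the levels of two symmetry classes holds for
all potentials (Theorem~\ref{any}).

\section{\textbf{Non-local many-body operators}}\label{S2}

We consider Bernstein functions vanishing at zero. These are the functions
$$
\Psi(u)=bu+\int_{(0,\infty)}(1-e^{-us})\,\nu(\mathrm{d}s),
$$
where $b\geq0$ and $\nu$ is a measure with $\int(s\wedge1)\,\nu(\mathrm{d}s)<\infty$; see \cite{SSV}.
Unless stated otherwise, the following condition is in force.

\begin{assumption}\label{kin}
$\Psi$ is unbounded and not linear, that is, $\Psi(u)\to\infty$ as $u\to\infty$ and $\nu\neq0$.
\end{assumption}

\begin{example}
Assumption~\ref{kin} is satisfied by
\begin{itemize}
\item[(i)] $\Psi(u)=(c^2u+m^2c^4)^{1/2}-mc^2$, with $c>0$ and $m\geq0$;
\item[(ii)] $\Psi(u)=u^{\alpha/2}$, with $0<\alpha<2$;
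\item[(iii)] $\Psi(u)=u+\delta u^{\alpha/2}$, with $0<\alpha<2$ and any $\delta>0$;
\item[(iv)] $\Psi(u)=\log(1+u)$.
\end{itemize}
\end{example}

It suffices to work with real-valued functions. The operator $H_0=\Psi(-\partial_x^2)$ has the
quadratic form
\begin{equation}\label{form}
\cE(f)=b\int f'(x)^2\D x+\frac12\iint(f(x)-f(y))^2j(x-y)\D x\D y,
\qquad j(x)=\int_{(0,\infty)}\frac{e^{-x^2/4s}}{\sqrt{4\pi s}}\,\nu(\mathrm{d}s).
\end{equation}
The jump density $j$ is even, and it is continuous, strictly positive and decreasing on
$(0,\infty)$. Moreover,
\begin{equation}\label{sing}
b>0\quad\text{or}\quad j(0+)=\infty,
\end{equation}
since otherwise $j$ would be integrable and $\Psi$ bounded.

By a \emph{pair potential} we mean an even continuous map $W:\RR\to[0,\infty]$ which is finite away
from zero. For $V$ bounded below, the operator \eqref{Ham} is defined by the sum of the quadratic
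forms, on the set of functions for which all of them are finite. If $V=\infty$ outside an open set
$D$, it acts in $L^2(D^N)$.

The symmetric group $\Sym_N$ permutes the coordinates and commutes with $H_V$. For a partition
$\lambda$ of $N$, let $\cH_\lambda$ be the corresponding isotypic subspace of $L^2(\RR^N)$, and put
$$
E_V(\lambda)=\inf\operatorname{spec}\bigl(H_V|_{\cH_\lambda}\bigr).
$$
The partitions $(N)$ and $(1^N)$ give the symmetric and the antisymmetric functions. For electrons,
$H_V$ acts in $\bigwedge^NL^2(\RR;\mathbb C^2)$, and the spatial part of a state of total spin $S$
belongs to the partition
$$
\lambda_S=(2^{N/2-S},1^{2S});
$$
see \cite{LM}. Hence the lowest energy at spin $S$ is $E_V(S)=E_V(\lambda_S)$.

\begin{remark}\label{boson}
By the triangle inequality in \eqref{form}, the symmetric function
$\bigl(\frac1{N!}\sum_{\pi\in\Sym_N}(f\circ\pi)^2\bigr)^{1/2}$ has the same norm as $f$ and no larger
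energy. Thus $E_V((N))\leq E_V(\lambda)$ for every $\lambda$. In particular, \eqref{LM} always holds
for $N=2$.
\end{remark}

We will use wells whose ground state is prescribed. Let $\phi$ be the positive multiple of
$(1-x^2)_+^3$ with $\|\phi\|_2=1$. Put $\phi_\eps(x)=\eps^{-1/2}\phi(x/\eps)$,
$I_\eps=(-\eps,\eps)$, and
$$
q_\eps=-\frac{H_0\phi_\eps}{\phi_\eps}\;\text{ in } I_\eps,\qquad q_\eps=\infty\;\text{ in }
\RR\setminus I_\eps .
$$

\begin{lemma}\label{well}
The map $q_\eps:\RR\to(-\infty,\infty]$ is continuous and bounded below. The form
$h_\eps(f)=\cE(f)+\int q_\eps f^2\D x$ satisfies $h_\eps(\phi_\eps)=0$ and
\begin{equation}\label{gap}
h_\eps(f)\geq\gamma_\eps\bigl(\|f\|_2^2-\langle f,\phi_\eps\rangle^2\bigr),
\qquad\text{where}\quad\lim_{\eps\to0}\frac{\gamma_\eps}{\eps}=\infty .
\end{equation}
\end{lemma}

\begin{proof}
Since $\phi_\eps\in C^2_{\rm c}(\RR)$, the function
$$
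-H_0\phi_\eps(x)=b\phi_\eps''(x)+\frac12\int\bigl(\phi_\eps(x+z)+\phi_\eps(x-z)-2\phi_\eps(x)\bigr)
j(z)\D z
$$
is continuous, and the integral converges uniformly in $x$. At $x=\pm\eps$ its value is
$\int\phi_\eps(y)j(x-y)\D y>0$. Hence $q_\eps$ is comparable with $1/\phi_\eps$ near $\pm\eps$, which
proves the first assertion.

Let $h_\eps(f)<\infty$. Then $f$ vanishes outside $I_\eps$, and $f=\phi_\eps g$ with
$\phi_\eps g^2\in L^1$. We derive the usual ground state representation (compare \cite{FLS}) from
the identities
\begin{align*}
(f(x)-f(y))^2&=\phi_\eps(x)\phi_\eps(y)(g(x)-g(y))^2
+(\phi_\eps(x)-\phi_\eps(y))\bigl((\phi_\eps g^2)(x)-(\phi_\eps g^2)(y)\bigr),\\
(f')^2&=\phi_\eps^2(g')^2+\phi_\eps'\,(\phi_\eps g^2)'.
\end{align*}
Integrate the first against $j(x-y)$ over $\{|x-y|>\delta\}$, and let $\delta\to0$. The second is
needed only if $b>0$. In that case $f\in H_0^1(I_\eps)$, so $f(x)^2=o(\eps-|x|)$, and the boundary term
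$\phi_\eps'f^2/\phi_\eps$ vanishes on integration by parts. The result is
\begin{equation}\label{gsr}
h_\eps(f)=b\int_{I_\eps}\phi_\eps^2(g')^2\D x
+\frac12\iint_{I_\eps^2}\phi_\eps(x)\phi_\eps(y)(g(x)-g(y))^2j(x-y)\D x\D y .
\end{equation}
In particular, $h_\eps(\phi_\eps)=0$.

The bracket in \eqref{gap} equals $\Delta=\min_{t\in\RR}\int(g-t)^2\phi_\eps^2\D x$. The second term
of \eqref{gsr} is at least
$$
j(2\eps)\,\|\phi_\eps\|_1\,\min_{t\in\RR}\int(g-t)^2\phi_\eps\D x
\;\geq\;\eps j(2\eps)\frac{\|\phi\|_1}{\|\phi\|_\infty}\,\Delta .
$$
If $b>0$, we use that $\phi_\eps$ decreases in $|x|$ to get
$(g(x)-g(0))^2\phi_\eps(x)^2\leq\eps\int\phi_\eps^2(g')^2$. So the first term is at least
$b\Delta/(2\eps^2)$. By \eqref{sing}, these two bounds give \eqref{gap}.
\end{proof}

\section{\textbf{Reduction to a finite graph}}\label{S3}

Fix a pair potential $W$, a finite set of \emph{sites} $X\subset\RR$, and two functions
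$u,v:X\to\RR$. The classical energy of $x=(x_1,\dots,x_N)\in X^N$ is
$$
U(x)=\sum_{a}v(x_a)+\sum_{a<a'}W(x_a-x_{a'}).
$$
We write $U_*$ for its minimum and $\cG\subset X^N$ for the set of minimizers.

\begin{assumption}\label{sites}
Every tuple in $\cG$ has distinct entries, and $W$ is differentiable at $z-z'$ for all distinct
$z,z'\in X$.
\end{assumption}

Two tuples in $\cG$ are \emph{adjacent} if they differ in exactly one coordinate. Define a symmetric
matrix on $\ell^2(\cG)$ by
\begin{equation}\label{T}
T(x,y)=\begin{cases}
j(x_a-y_a)&\text{if $x$ and $y$ differ exactly in the coordinate $a$},\\
-\sum_au(x_a)&\text{if }x=y,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
The group $\Sym_N$ acts freely on $\cG$, so every irreducible representation occurs in
$\ell^2(\cG)$. Its action commutes with $T$. Let $\tau(\lambda)$ be the largest eigenvalue of $T$ in
the isotypic component of type $\lambda$.

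Transferring spectral information from a graph to a continuous operator is a familiar device; see,
for instance, \cite{CdV}. We need the following version.

\begin{proposition}[\textbf{Narrow wells}]\label{reduction}
Let Assumptions~\ref{kin} and~\ref{sites} hold. There is $V\in\Cc$ such that every $E_V(\lambda)$ is
an eigenvalue below the essential spectrum of $H_V$, and
$$
E_V(\lambda)<E_V(\mu)\quad\text{whenever}\quad\tau(\lambda)>\tau(\mu).
$$
\end{proposition}

\begin{proof}
\textbf{Step 1: Infinite walls.} Let $\kappa=\|\phi\|_1^2$, and take $\eps$ so small that the wells
$z+I_\eps$, $z\in X$, have disjoint closures. Denote their union by $D$, and set
$$
V_\eps(z+s)=q_\eps(s)+v(z)+\kappa\eps\,u(z)\quad(z\in X,\ s\in I_\eps),\qquad V_\eps=\infty
\;\text{ outside }D.
$$
We claim that
\begin{equation}\label{expansion}
E_{V_\eps}(\lambda)=U_*-\kappa\eps\,\tau(\lambda)+o(\eps)\quad\text{as }\eps\to0.
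\end{equation}

The set $D^N$ is the union of the cells $x+I_\eps^N$, $x\in X^N$. Restricting a function to a cell
amounts to multiplying it by a smooth cut-off, and thus preserves the form domain. Expanding
\eqref{form} over the wells, we obtain, in the sense of forms,
$$
H_{V_\eps}=A+B-K.
$$
Here $A$ acts on each cell as the sum of $N$ translated copies of $h_\eps$. The operator $B$ is
multiplication by the function whose value at the point $x+s$ of the cell of $x$ is
$$
\sum_a\bigl(v(x_a)+\kappa\eps\,u(x_a)\bigr)+\sum_{a<a'}W(x_a+s_a-x_{a'}-s_{a'}).
$$
Finally, $K$ is the sum over the particles of the one-particle operator with kernel $j(y-y')$ for
$y,y'$ in different wells, and zero for $y,y'$ in the same well. This kernel is bounded uniformly in
$\eps$, and $|D|=O(\eps)$. Hence $\|K\|=O(\eps)$.

Let $R$ be multiplication by $B-U_*$ on the cells of $\cG$, and by zero on all other cells.
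Assumption~\ref{sites} gives $\|R\|=O(\eps)$. By continuity of $W$, there is $\delta>0$ such that
$B\geq U_*+\delta$ on the other cells for all small $\eps$. For $x\in\cG$ put
$\Phi_x(y)=\prod_a\phi_\eps(y_a-x_a)$. These functions are orthonormal. The projection $P$ onto their
span commutes with $\Sym_N$, and we identify its range with $\ell^2(\cG)$. By Lemma~\ref{well}, the
form $A'=A+B-U_*-R$ vanishes on the range of $P$, and
$$
A'\geq\kappa\eps M_\eps(1-P),\qquad M_\eps=\frac{\min\{\gamma_\eps,\delta\}}{\kappa\eps}\to\infty .
$$

Next we compute the compressions of $R$ and $K$. As $\phi$ is even, the linear terms in the expansion
of $W$ have mean zero. Therefore
$$
\langle\Phi_x,R\Phi_y\rangle=\Ind_{\{x=y\}}\,\kappa\eps\sum_au(x_a)+o(\eps).
$$
If $x$ and $y$ differ exactly in the coordinate $a$, then
$\langle\Phi_x,K\Phi_y\rangle=\kappa\eps\,j(x_a-y_a)+o(\eps)$, and in all other cases this matrix
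element is zero. Thus, with $Y=(R-K)/(\kappa\eps)$,
$$
H_{V_\eps}-U_*=A'+\kappa\eps Y,\qquad\|Y\|\leq C,\qquad PYP\to-T.
$$
Testing with an eigenvector of $T$ of type $\lambda$ gives the upper bound in \eqref{expansion}.
Conversely, let $f\in\cH_\lambda$ be a unit vector in the form domain, and put $t=\|(1-P)f\|_2$. Since
$Pf$ is of type $\lambda$, we have
$$
\frac{\langle f,(H_{V_\eps}-U_*)f\rangle}{\kappa\eps}\geq M_\eps t^2-\tau(\lambda)-C't-o(1)
\geq-\tau(\lambda)-\frac{(C')^2}{4M_\eps}-o(1),
$$
uniformly in $f$. This proves \eqref{expansion}. We now fix $\eps$ for which all the required strict
inequalities hold with $V_\eps$ in place of $V$.

\medskip\noindent
\textbf{Step 2: Smoothing.} Let $V^n=\min\{V_\eps,n\}$, so that
$E_{V^n}(\lambda)\leq E_{V_\eps}(\lambda)$. The total potential of $H_{V^n}$ is at least $-C$
everywhere and at least $n-C$ outside $D^N$, with $C$ independent of $n$. Because $\Psi(u)\to\infty$,
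restriction to $D^N$ is a compact map from the form domain of the kinetic energy into $L^2$. By the
min-max principle, the essential spectrum of $H_{V^n}$ lies in $[n-C,\infty)$. So for large $n$ the
number $E_{V^n}(\lambda)$ is a discrete eigenvalue, with a normalized eigenfunction
$f_n\in\cH_\lambda$.

The $f_n$ have bounded kinetic energy, and their mass outside $D^N$ tends to zero. A subsequence
therefore converges, in $L^2$ and almost everywhere, to a unit vector in $\cH_\lambda$. Lower
semicontinuity of the kinetic energy and Fatou's lemma yield
$E_{V^n}(\lambda)\to E_{V_\eps}(\lambda)$. Hence the conclusion of the proposition holds for the
continuous compactly supported potential $V^n-n$, with $n$ large. It then holds for any $V\in\Cc$
sufficiently close to $V^n-n$ in the uniform norm.
\end{proof}

\section{\textbf{Ferromagnetism for Coulomb-type repulsion}}\label{S4}

\subsection{A chain of classical minimizers}

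In this section the interaction is any pair potential with the following property.

\begin{assumption}\label{coulomb}
$W(0)\in(0,\infty]$, $W(x)\to0$ as $x\to\infty$, and $W$ is strictly convex on a half-line
$[L_0,\infty)$.
\end{assumption}

\begin{example}
Assumption~\ref{coulomb} covers all positive multiples of the Coulomb potential $|x|^{-1}$, of the
soft Coulomb potential $(x^2+r^2)^{-1/2}$, of the Yukawa potential $e^{-r|x|}/|x|$, and of
$|x|^{-r}$, where $r>0$.
\end{example}

Let $N\geq3$, and write $N=2k+1$ or $N=2k+2$. We list the integers $1,\dots,4k+1$ in the order
\begin{equation}\label{word}
(\omega_1,\dots,\omega_{4k+1})=(\,1\mid3,5,2,4\mid7,9,6,8\mid\cdots\mid4k-1,\,4k+1,\,4k-2,\,4k\,).
\end{equation}
The bars divide the list into \emph{blocks}, numbered $0,1,\dots,k$. Put $C_0=\{1,3,\dots,2N-1\}$,
and let $C_t$ arise from $C_{t-1}$ by moving the particle at $\omega_t$ to $\omega_t+1$. Block $0$
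moves a particle from $1$ to $2$. Block $l\geq1$ then changes the occupation numbers of
$4l-2,\dots,4l+2$ according to
\begin{equation}\label{moves}
11010\to10110\to10101\to01101\to01011 .
\end{equation}
Thus each move leads from an occupied position to an empty one, and $C_0,\dots,C_{4k+1}$ are subsets
of $\{1,\dots,2N\}$ with $N$ elements.

\begin{lemma}\label{classical}
Let Assumption~\ref{coulomb} hold. There are $L>0$ and a function $v$ on $X=\{L,2L,\dots,2NL\}$ such
that $\cG$ consists precisely of the orderings of the sets $LC_0,\dots,LC_{4k+1}$, and
Assumption~\ref{sites} is satisfied.
\end{lemma}

\begin{proof}
A convex function is differentiable outside a countable set. So we can choose $L>L_0$ such that
$2W(L)\leq W(0)$ and $W$ is differentiable at all non-zero multiples of $L$. Put $w_i=W(iL)$ for
$i\in\ZZ\setminus\{0\}$, and $w_0=2w_1$. Then
$$
c_i:=w_{i-1}-2w_i+w_{i+1}>0\quad(i\geq1),\qquad\sum_{i\geq1}c_i=w_0-w_1 .
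$$
Indeed, $c_1=w_2>0$, and for $i\geq2$ we use strict convexity. Replacing $W(0)$ by $w_0$ does not
increase $U$, and leaves it unchanged on tuples with distinct entries. It is therefore enough to
identify the minimizers after this replacement.

Let $\eta_i$ be the number of entries of $x\in X^N$ equal to $iL$, and define
$$
F_g=\sum_{i\leq g}\bigl(\Ind_{C_0}(i)-\eta_i\bigr),\qquad g\in\ZZ .
$$
The sequence $F$ is integer-valued and vanishes unless $1\leq g<2N$. It determines $\eta$ through
\begin{equation}\label{etaF}
\eta_i=\Ind_{C_0}(i)-(F_i-F_{i-1}).
\end{equation}
For the configuration $C_t$, it is the indicator of $\{\omega_1,\dots,\omega_t\}$. The interaction
energy equals $\frac12\sum_{i,i'}w_{i-i'}\eta_i\eta_{i'}-\frac12Nw_0$. By \eqref{etaF} and summation by
parts, this differs by an affine function of $\eta$ from
$$
(w_0-w_1)\sum_gF_g^2-\sum_{g<h}c_{h-g}F_gF_h=\frac12\sum_{g<h}c_{h-g}(F_g-F_h)^2 .
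$$

Give $\omega_t$ the rank $t$, and all other integers the rank $\infty$. Let $\sigma_{gh}$ be $1$, $0$
or $-1$ according as the rank of $g$ is smaller than, equal to, or larger than that of $h$. Linear
functions of $F$ are affine in $\eta$, and the term $\sum_iv(iL)\eta_i$ is at our disposal. Hence $v$
can be chosen so that
$$
U=\text{const}+\frac12\sum_{g<h}c_{h-g}\,(F_g-F_h)(F_g-F_h-\sigma_{gh}).
$$
Since $F$ is integer-valued, every summand is non-negative. All of them vanish if and only if
$F_g-F_h\in\{0,\sigma_{gh}\}$ for all $g<h$. This means that $F$ is zero at infinite rank, takes only
the values $0$ and $1$, and is non-increasing in the rank. In other words, $F$ is the indicator of
$\{\omega_1,\dots,\omega_t\}$ for some $0\leq t\leq4k+1$.
\end{proof}

Denote by $\Alt_{2k+1}\subset\Sym_N$ the group of even permutations of the first $2k+1$ coordinates.

\begin{lemma}\label{even}
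In the graph $\cG$ of Lemma~\ref{classical}, all increasing tuples lie in one connected component
$\cG_0$. The stabilizer of $\cG_0$ in $\Sym_N$ is $\Alt_{2k+1}$.
\end{lemma}

\begin{proof}
The move from $C_{t-1}$ to $C_t$ preserves the order of the particles, which gives the first
assertion.

We determine all edges. Let $s<t$ and $J=\{\omega_{s+1},\dots,\omega_t\}$. By \eqref{etaF}, the number
of elements of $C_s\setminus C_t$ is the number of maximal intervals of integers in $J$. So $C_s$ and
$C_t$ differ by the position of a single particle exactly when $J$ is an interval. In that case the
particle moves from $\min J$ to $\max J+1$.

We claim that such an interval is either a singleton or a union of whole blocks. Each block
$l\geq1$ is a translate of $(3,5,2,4)$, and none of
$$
\{3,5\},\quad\{5,2\},\quad\{2,4\},\quad\{3,5,2\},\quad\{5,2,4\}
$$
is an interval. This settles the case in which $J$ lies in one block. If $J$ meets several blocks,
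then its part in the first of them is a final segment of that block, and it must be an interval
containing the largest element of the block. None of $\{4\}$, $\{2,4\}$, $\{5,2,4\}$ qualifies.
Likewise, its part in the last block is an initial segment, which must be an interval containing the
smallest element. None of $\{3\}$, $\{3,5\}$, $\{3,5,2\}$ qualifies. The claim follows.

If $J$ is a singleton, the moving particle passes no other particle. If $J$ is a union of blocks,
then by \eqref{moves} it passes exactly the particles at $4l-1$ and $4l+1$, for each block $l\geq1$
contained in $J$. Hence the parity of the number of inversions of a tuple is constant on $\cG_0$. If
$N$ is even, the position $2N-1=4k+3$ belongs to every $C_t$, so the particle occupying it never
moves. Thus the stabilizer is contained in $\Alt_{2k+1}$.

Conversely, let $J$ be block $l\geq1$. The moving particle is then number $2l-1$ from the left, and it
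passes the next two. The corresponding edge joins an increasing tuple to a tuple which becomes
increasing after a cyclic permutation of the coordinates $2l-1,2l,2l+1$. So the stabilizer contains
the cycles $(1\,2\,3),(3\,4\,5),\dots,(2k-1\;\,2k\;\,2k+1)$, and these generate $\Alt_{2k+1}$.
\end{proof}

\subsection{Total spin of the ground state}

The two lemmas determine the top of the spectrum of $T$, and this leads to our main result.

\begin{theorem}[\textbf{Ferromagnetism on the line}]\label{ferro}
Let $\Psi$ satisfy Assumption~\ref{kin}, let $W$ satisfy Assumption~\ref{coulomb}, and let $N\geq3$.
There is $V\in\Cc$ such that the $N$-electron operator $H_V$ has a ground state, and the following
hold.
\begin{itemize}
\item[(i)] If $N$ is odd, then $E_V(N/2)<E_V(S)$ for all $S<N/2$. Thus every ground state has total
spin $N/2$.
\item[(ii)] If $N$ is even, then $\max\{E_V(N/2),E_V(N/2-1)\}<E_V(S)$ for all $S<N/2-1$. Thus only
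the spins $N/2$ and $N/2-1$ can occur in a ground state.
\end{itemize}
\end{theorem}

\begin{proof}
Take $X$ and $v$ from Lemma~\ref{classical}, and let $u=0$. Since $j>0$, the matrix $T$ is
non-negative, and it is irreducible on each connected component of $\cG$. Every tuple is a
permutation of an increasing one. By Lemma~\ref{even}, $\Sym_N$ therefore permutes the components
transitively, with stabilizer $\Alt_{2k+1}$.

By the Perron-Frobenius theorem, the eigenspace of the largest eigenvalue of $T$ has a basis
consisting of one normalized positive vector on each component. The group permutes these vectors. So
this eigenspace carries the permutation representation on $\Sym_N/\Alt_{2k+1}$, and $\tau(\lambda)$ is
maximal precisely when $\lambda$ occurs in that representation.

For odd $N$, its constituents are $(N)$ and $(1^N)$. For even $N$, it is induced from the sum of the
trivial and the sign representations of $\Sym_{N-1}$, and its constituents are
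$$
(N),\qquad(N-1,1),\qquad(1^N),\qquad(2,1^{N-2}).
$$
The partitions $\lambda_S$ have no part larger than $2$. This excludes $(N)$, and for even $N\geq4$ it
also excludes $(N-1,1)$. What remains is $\lambda_{N/2}$ in the first case, and $\lambda_{N/2}$,
$\lambda_{N/2-1}$ in the second. Proposition~\ref{reduction} now gives both statements.
\end{proof}

\begin{corollary}[\textbf{Characterization of the Laplacian}]\label{char}
Let $\Psi$ be any unbounded Bernstein function vanishing at zero. Fix $N\geq3$ and a bounded pair
potential satisfying Assumption~\ref{coulomb}. Then the ordering \eqref{LM} holds for all $V\in\Cc$
if and only if $\Psi$ is linear.
\end{corollary}

\begin{proof}
For linear $\Psi$ this is the theorem of Lieb and Mattis. Otherwise Theorem~\ref{ferro} provides $V$
for which $E_V(N/2)$ lies strictly below the level of minimal spin.
\end{proof}

\begin{remark}
The conclusions of Theorem~\ref{ferro} persist under uniformly small perturbations of $V$ and $W$.
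The potential $V$ depends on $N$, $\Psi$ and $W$, and we make no claim about a thermodynamic limit.
For even $N$ we do not know whether full polarization can be reached with every $W$ satisfying
Assumption~\ref{coulomb}. The next section shows that it can be reached with a suitable $W$.
\end{remark}

\section{\textbf{Prescribing the order of the energy levels}}\label{S5}

It is natural to ask whether some weaker ordering of the symmetry classes survives. The answer is
that Remark~\ref{boson} is the only constraint.

\begin{theorem}[\textbf{Arbitrary ordering}]\label{any}
For every $N\geq3$ there is an even function $W\in\Cc$, $W\geq0$, with the following property. Let
$\Psi$ satisfy Assumption~\ref{kin}, and let $\lambda^1,\dots,\lambda^r$ be any enumeration of the
partitions of $N$ with $\lambda^1=(N)$. Then there is $V\in\Cc$ such that
$$
E_V(\lambda^1)<E_V(\lambda^2)<\dots<E_V(\lambda^r),
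$$
and all these numbers are eigenvalues of $H_V$. In particular, the levels $E_V(S)$ can occur in any
order, and the electronic ground state can have any admissible total spin.
\end{theorem}

We begin by constructing the graph. Take \emph{base sites} $z_1,\dots,z_N$ and, for each
$g\in\Sym_N\setminus\{e\}$, \emph{private sites} $a^g_1,\dots,a^g_N,b^g_1,\dots,b^g_N$. Place them on
the line so that the distances between different pairs of sites are non-zero and distinct, and call
the resulting set $X$. For each $g\neq e$ consider the word
\begin{equation}\label{corridor}
z_1,\dots,z_N,\;\;a_1^g,\dots,a_N^g,\;\;b_1^g,\dots,b_N^g,\;\;z_{g(1)},\dots,z_{g(N)} .
\end{equation}
A \emph{window} is the set formed by $N$ consecutive letters of one of these words. The windows of a
word are numbered $0,\dots,3N$. Two distinct sites are \emph{compatible} if they lie in a common
window. Choose an even $W\in\Cc$, $W\geq0$, such that $W(z-z')=0$ for compatible sites and
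$W(z-z')=1$ for all other $z,z'\in X$, including $z=z'$. We take $v=0$.

Let $\cO$ be the set of orderings of the base sites. For $x\in\cO$, let $R_gx$ be obtained by
replacing each entry $z_i$ by $z_{g(i)}$. Sliding a window along \eqref{corridor} moves one particle
at a time, and produces a path from $x$ to $R_gx$ with $3N-1$ interior vertices. We call this path a
\emph{corridor} of type $g$.

\begin{lemma}\label{paths}
The set $\cG$ consists of the orderings of the windows. No two points of $\cO$ are adjacent. Any path
in $\cG$ which joins distinct points of $\cO$, and has no interior vertex in $\cO$, contains all the
interior vertices of some corridor.
\end{lemma}

\begin{proof}
We have $U_*=0$, and the minimizers are the tuples of $N$ distinct, pairwise compatible sites. Let
$C$ be such a set of sites, other than the base. Its private sites belong to a single $g$, which we
omit from the notation. The base sites compatible with $a_i$ are $z_{i+1},\dots,z_N$. Those
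compatible with $b_l$ are $z_{g(1)},\dots,z_{g(l-1)}$. Furthermore, $a_i$ and $b_l$ are compatible if
and only if $l<i$.

Let $i$ be the largest index with $a_i\in C$, and $l$ the smallest index with $b_l\in C$, whenever
these exist. If $C$ contains no $b$, it lies in the window $\{a_1,\dots,a_i,z_{i+1},\dots,z_N\}$. If it
contains no $a$, it lies in the window $\{b_l,\dots,b_N,z_{g(1)},\dots,z_{g(l-1)}\}$. If it contains
both, then the indices of its private sites are distinct and lie between $l$ and $i$, so that
$$
N=|C|\leq(i-l+1)+\min\{N-i,l-1\}=N-\max\{N-i,l-1\}.
$$
Then $C$ contains no base site, and $C=\{b_1,\dots,b_n,a_{n+1},\dots,a_N\}$ for some $n$. In all
cases $C$ is a window.

The underlying sets of two adjacent tuples have exactly $N-1$ sites in common. Hence there are no
edges within $\cO$. Consider a window with at least two private sites. A window sharing $N-1$ sites
with it contains one of these, and thus belongs to the same word. Two windows of a word with a common
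private site cannot contain letters from the two different copies of the base. They therefore share
$N-1$ sites only if they are consecutive. So a tuple with at least two private sites is adjacent only
to its two neighbours in its corridor.

Call a tuple with exactly one private site an \emph{entrance}. It has exactly one neighbour in $\cO$,
and its underlying set is determined by its private site. Adjacent entrances thus differ in the
coordinate occupying a private site, and have the same neighbour in $\cO$. To pass between entrances
with different neighbours in $\cO$, a path avoiding $\cO$ must therefore run along a corridor from one
entrance to the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{any}]
By Lemma~\ref{paths}, Assumption~\ref{sites} holds. In view of Proposition~\ref{reduction}, it
suffices to find $u$ with $\tau(\lambda^1)>\dots>\tau(\lambda^r)$.

Let $\chi_\lambda$ be the irreducible characters of $\Sym_N$. Choose numbers
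$s_{\lambda^1}>\dots>s_{\lambda^r}$, the first of them so large that
$$
p(g)=\frac1{N!}\sum_\lambda s_\lambda\,\chi_\lambda(e)\chi_\lambda(g)>0\quad\text{for all }g\in\Sym_N.
$$
Regard $R_g$ as a permutation matrix on $\ell^2(\cO)$. These matrices and the permutations of the
coordinates are the two commuting regular representations of $\Sym_N$, and they have the same
isotypic components. Hence $Q=\sum_gp(g)R_g$ acts on the component of type $\lambda$ as the scalar
$s_\lambda$. Note also that $p(g)=p(g^{-1})$.

Let $u=0$ on the base sites and $u=\Theta\theta_g$ on the private sites of $g$. The numbers
$\theta_g>0$ will be fixed below, and $\Theta$ is large. With respect to
$\ell^2(\cO)\oplus\ell^2(\cG\setminus\cO)$, the matrix \eqref{T} takes the form
$$
T=\begin{pmatrix}0&Z^*\\Z&T_1-\Theta G\end{pmatrix},
$$
where $Z$, $T_1$ and $G$ are independent of $\Theta$, and $G$ is diagonal and strictly positive. Every
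$\lambda$ occurs in $\ell^2(\cO)$, so $0\leq\tau(\lambda)\leq C$ with $C$ independent of $\Theta$. For
large $\Theta$ and $t\in[0,C]$, the matrix $t+\Theta G-T_1$ is positive definite, and we put
$$
M(t)=Z^*(t+\Theta G-T_1)^{-1}Z .
$$
On the component of type $\lambda$, the matrix $\tau(\lambda)-T$ is positive semi-definite and
singular. The same is then true of its Schur complement. Thus $\tau(\lambda)$ is the largest
eigenvalue of $M(\tau(\lambda))$ on the component of type $\lambda$.

By symmetry, all diagonal entries of $M(t)$ have a common value $\mu(t)$, which is non-increasing in
$t$. For the other entries we expand the inverse in powers of $T_1$. This gives a sum over paths from
$\cO$ to $\cO$ with interior vertices outside $\cO$. The paths with at least $3N$ interior vertices
contribute $O(\Theta^{-3N})$ in total, uniformly in $t\in[0,C]$. By Lemma~\ref{paths}, the only shorter
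paths between distinct points of $\cO$ are the corridors, in either direction. A corridor of type $g$
contributes
$$
\Theta^{1-3N}\bigl(\kappa_g\,\theta_g^{1-3N}+o(1)\bigr).
$$
Here $\kappa_g>0$ is the product of the values of $j$ along its edges, divided by the product of the
numbers of private sites in its interior vertices. Choose $\theta_g$ so that
$\kappa_g\theta_g^{1-3N}=p(g)$. Since $\sum_{g\neq e}p(g)(R_g+R_g^{-1})=2Q-2p(e)$, we obtain
$$
M(t)=\mu(t)+\Theta^{1-3N}\bigl(2Q-2p(e)+o(1)\bigr)\quad\text{as }\Theta\to\infty,
$$
uniformly in $t\in[0,C]$. Consequently,
$$
\tau(\lambda)-\mu(\tau(\lambda))=\Theta^{1-3N}\bigl(2s_\lambda-2p(e)+o(1)\bigr).
$$
The function $t\mapsto t-\mu(t)$ is strictly increasing and does not depend on $\lambda$. So for large
$\Theta$ the numbers $\tau(\lambda)$ are ordered in the same way as the $s_\lambda$.
\end{proof}

\begin{remark}
Subordination was used only to obtain \eqref{form}. The proofs of Theorems~\ref{ferro} and~\ref{any}
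apply to every symmetric L\'evy operator on the line whose symbol tends to infinity, and whose jump
density is continuous, strictly positive and decreasing on $(0,\infty)$.
\end{remark}

\end{document}
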